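# Optimal coherent splitting of two-dimensional Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Splitting a two-dimensional (2D) Bose gas in a finite time $T$ creates phonons, which bend the interference fringes of the daughter clouds. Within Bogoliubov theory, we prove that the least phonon density over all ramps of the tunnel coupling is asymptotically $\pi/(96c^2T^2)$ at zero temperature, where $c$ is the speed of sound. We obtain the corresponding limits at finite temperature and for the roughness of the fringes, and construct ramps with bounded, non-negative coupling that reach them.

## 1. Introduction

Matter-wave interference turns the relative phase of two Bose gases into a pattern of fringes [1], and a condensate can be divided so that this phase is well defined [2]. Barker *et al* [3] achieved such coherent splitting for 2D gases in magnetic potentials. They assessed it by the straightness of the fringes and the repeatability of the global phase, and raised the contrast by imaging a thin slice of the cloud. These methods have since been used to study the Berezinskii–Kosterlitz–Thouless transition and its dynamics [4], bilayer superfluids [5] and order-parameter statistics [6].

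The experiments leave open how coherent a splitting of given duration can be. Removing the tunnel coupling closes the gap of the relative-phase modes, so long wavelengths cannot follow adiabatically [7]. Optimal control has been applied to number squeezing [8] and to transverse motion [9], but these treatments omit the continuum of phonons along the cloud. For that continuum, the closest result is the scaling analysis of power-law ramps by Barankov and Polkovnikov [10]. For our system it predicts a phonon density of order $T^{-2/3}$ for a linear ramp, and $(\ln T/T)^2$ for the best power. Interaction ramps in Luttinger liquids have also been optimised, numerically [11] and to leading order in perturbation theory [12].

In this work, we optimise over all ramps of the coupling. We remove the logarithm, find the sharp constant, and show that it cannot be improved by couplings of any strength or sign. The last point is not a matter of causality, because the Bogoliubov dispersion has no maximum velocity.

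Two existing tools are used. The lower bound adapts the Beurling–Selberg method of one-sided approximation by entire functions [13]. The ramps are built from Marchenko's reflectionless potentials [14]. Reflectionless potentials are known to give no excitation when the initial and final frequencies agree [15], whereas we use a finite segment of one to close a gap. Our results are analytical, and we report no experiments or simulations.

Section 2 defines the model, and section 3 relates it to the fringes and states the results. Section 4 proves the lower bounds. Sections 5 and 6 construct the ramps for weak and for arbitrary initial coupling. Section 7 discusses applications and limitations.

## 2. Theoretical Methods

We set $\hbar=k_B=1$. Consider two infinite uniform layers of atoms of mass $M$, each with density $n$ and interaction energy $\mu=Mc^2$, joined by a spatially uniform tunnel coupling $J(t)$. In the Bogoliubov theory of quasi-condensates [16], the relative phase $\Phi$ and the density difference decouple from the symmetric modes. The Fourier components of $y=\sqrt n\,\Phi$ and $v=(n_1-n_2)/2\sqrt n$ obey

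$$\dot v=(\epsilon+2J)\,y,\qquad \dot y=-(\epsilon+2J+2\mu)\,v,\qquad \epsilon=k^2/2M. \tag{1}$$

A *ramp of duration* $T$ is any real integrable $J(t)$ on $[0,T]$, with $J=J_0>0$ beforehand and $J=0$ afterwards. The initial and final mode frequencies are

$$\omega=\sqrt{(\epsilon+2J_0)(\epsilon+2J_0+2\mu)},\qquad \Omega=\sqrt{\epsilon(\epsilon+2\mu)},$$

and $m=\omega|_{\epsilon=0}$ is the initial gap.

The gas starts in equilibrium at temperature $\theta\ge0$. A ramp adds $\nu|\beta|^2$ quanta to each mode, where $\beta$ is the Bogoliubov coefficient and $\nu=\coth(\omega/2\theta)$. The density of created phonons is

$$N=\int\frac{d^2k}{(2\pi)^2}\,\nu|\beta|^2 . \tag{2}$$

Let $\nu_0=\coth(m/2\theta)$. Since $\nu$ decreases and $\omega\nu$ increases with $\omega$, we have $\nu_0m/\omega\le\nu\le\nu_0$.

Let $U(\epsilon)$ be the transfer matrix of equation (1) for $(v,y)$ from $0$ to $T$. Define

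$$Q=\operatorname{tr}(A_fUA_0U^{\mathsf T}),\qquad G=2\Omega\omega,$$

with $A_0=\operatorname{diag}(\epsilon+2J_0,\epsilon+2J_0+2\mu)$ and $A_f=\operatorname{diag}(\epsilon+2\mu,\epsilon)$. The initial vacuum has covariance $A_0/2\omega$, so its final energy is $Q/4\omega=\Omega(|\beta|^2+\frac12)$. Hence

$$|\beta|^2=\frac{Q-G}{2G}. \tag{3}$$

For every ramp, $Q$ is an entire function of $\epsilon$ that lies above $G$ for $\epsilon>0$.

In the *Josephson regime* $\epsilon,|J|\ll\mu$, equation (1) reduces to

$$\ddot y+(q^2+V)\,y=0,\qquad q=ck,\qquad V=4\mu J. \tag{4}$$

In this model $\Omega=q$, $m^2=4\mu J_0$ and $\omega^2=q^2+m^2$. Equation (3) holds with $Q=\Sigma_{22}(T)+q^2\Sigma_{11}(T)$, where $\Sigma(t)$ is the covariance of $(y,\dot y)$, normalised to $\Sigma(0)=\operatorname{diag}(1,\omega^2)$.

## 3. Interference Fringes

Selective imaging [3] measures $\Phi$ along a line. The straightness of the fringes is described by $\langle\cos[\Phi(x)-\Phi(0)]\rangle=e^{-D(x)/2}$, where $D$ is the variance of the phase difference. We take $D$ after the modes have dephased, and compare it with its value $D_{\rm ad}$ for $\beta=0$, which is ideal adiabatic splitting.

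We define the *roughness* added by the ramp as

$$W=\int_0^\infty\frac{D(x)-D_{\rm ad}(x)}{2x^2}\,dx .$$

Each added quantum raises $\langle|\Phi_k|^2\rangle$ by $n^{-1}\sqrt{1+2\mu/\epsilon}$. The angular average of $\int_0^\infty(1-\cos k_xx)\,x^{-2}dx$ is $k$. Therefore

$$W=\frac{2Mc}{n}\int\frac{d^2k}{(2\pi)^2}\,\nu|\beta|^2\sqrt{1+\frac{\epsilon}{2\mu}}\;\ge\;\frac{2Mc}{n}N. \tag{5}$$

**Theorem 1.** *Fix $\mu$, $J_0$ and $\theta$ in the full model (1). As $T\to\infty$, the infima over all ramps of duration $T$ satisfy*

$$N_{\min}\sim\frac{\pi\nu_0}{96\,c^2T^2},\qquad W_{\min}\sim\frac{\pi\nu_0M}{48\,ncT^2}.$$

*Both limits are reached by one family of ramps with $0<J(t)\le J_0$.*

In the Josephson regime we can treat every duration. Define

$$\mathcal N(T)=\frac{\nu_0}{2\pi c^2}\int_0^m\frac{\kappa\sqrt{1-\kappa^2/m^2}}{e^{2\kappa T}+1}\,d\kappa\;\le\;\frac{\pi\nu_0}{96\,c^2T^2}. \tag{6}$$

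The inequality becomes an asymptotic equality as $mT\to\infty$.

**Theorem 2.** *In the model (4), for all $m,T>0$ there is a ramp, real-analytic on $[0,T]$ with $0<J(t)\le2J_0$, for which*

$$|\beta|^2=\frac{\cos^2qT}{\pi q\omega}\int_0^m\frac{\kappa^2\sqrt{m^2-\kappa^2}}{(\kappa^2+q^2)\cosh^2\kappa T}\,d\kappa. \tag{7}$$

*It minimises $\int\omega|\beta|^2d^2k$ over all ramps of duration $T$. It gives $N\le\mathcal N(T)$, whereas every ramp of duration $T$ gives $N\ge\mathcal N(T+1/m)$.*

Thus no ramp creates fewer phonons than ours does when ours is allowed an extra time $1/m$. All modes with $\cos qT=0$ are left exactly unexcited.

## 4. Limits to coherence

Both lower bounds follow from one inequality.

**Lemma.** *Let $H(\Omega)$ be analytic in the open first quadrant, continuous on its closure and non-negative for $\Omega>0$. Suppose that $|H|$ is at most a polynomial in $|\Omega|$ times $e^{2T\operatorname{Im}\Omega}$. Then for $R>T$, $\ell\ge0$ and $p\in\{1,2\}$,*

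$$\int_0^\infty\frac{H(\Omega)\,d\Omega}{(1+\ell^2\Omega^2)^p}\ge\int_0^\infty\frac{-2\operatorname{Im}H(i\kappa)\;d\kappa}{(1+\kappa\ell)^{2p}e^{2\kappa R}+(1-\kappa^2\ell^2)^p}. \tag{8}$$

*Proof.* We may assume that the left side is finite. Put

$$w=(1+\ell^2\Omega^2)^{-p},\qquad \Theta=e^{2iR\Omega}\Big(\frac{1+i\ell\Omega}{1-i\ell\Omega}\Big)^p .$$

For $j\ge1$, the function $w\Theta^j$ is analytic in the upper half-plane and bounded by $e^{-2jR\operatorname{Im}\Omega}$. Insert a factor $e^{-\eta\Omega}$, rotate the contour to the imaginary axis and let $\eta\downarrow0$. This gives

$$\operatorname{Re}\int_0^\infty Hw\Theta^j\,d\Omega=-\int_0^\infty\operatorname{Im}H(i\kappa)\,(w\Theta^j)(i\kappa)\,d\kappa .$$

On the real axis $|\Theta|=1$, so the Poisson kernel $1+2\sum_{j\ge1}(-r)^j\operatorname{Re}\Theta^j$ is non-negative for $0<r<1$. Integrating it against $Hw\ge0$ yields

$$\int_0^\infty Hw\,d\Omega\ge-2\int_0^\infty\operatorname{Im}H(i\kappa)\,\frac{rw\Theta}{1+r\Theta}(i\kappa)\,d\kappa .$$

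On the imaginary axis, either $\Theta\ge0$ or $|\Theta|\le e^{-2R/\ell}$. Dominated convergence as $r\uparrow1$ gives (8). ∎

### 4.1. Josephson regime

Take $H=Q-G$, so that $N=(8\pi c^2)^{-1}\int_0^\infty(\nu/\omega)H\,dq$. The growth condition is the standard Gronwall estimate for equation (4). Since $Q$ is real on the imaginary axis, $-\operatorname{Im}H(i\kappa)$ equals $2\kappa\sqrt{m^2-\kappa^2}$ for $\kappa<m$ and vanishes for $\kappa>m$.

With $\ell=0$ and $R\downarrow T$, the lemma gives

$$4\int_0^\infty\omega|\beta|^2q\,dq=\int_0^\infty H\,dq\;\ge\;4\int_0^m\frac{\kappa\sqrt{m^2-\kappa^2}}{e^{2\kappa T}+1}\,d\kappa. \tag{9}$$

Next take $p=1$ and $\ell=1/m$. We have $\nu/\omega\ge(\nu_0/m)(1+\ell^2q^2)^{-1}$, and the denominator in (8) is at most $e^{2\kappa(R+\ell)}+1$. Letting $R\downarrow T$ gives $N\ge\mathcal N(T+1/m)$.

### 4.2. Full dispersion

For complex $\epsilon$, the generator of equation (1) is

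$$(\epsilon+2J+\mu)\begin{pmatrix}0&1\\-1&0\end{pmatrix}-\mu\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Its Hermitian part has eigenvalues $\pm\sqrt{\mu^2+(\operatorname{Im}\epsilon)^2}$, which do not depend on $J$. Every ramp therefore satisfies

$$\|U(\epsilon)\|\le\exp\Big(T\sqrt{\mu^2+(\operatorname{Im}\epsilon)^2}\Big). \tag{10}$$

Regard $H=Q-G$ as a function of $\Omega$ through $\epsilon=\sqrt{\mu^2+\Omega^2}-\mu$. In the first quadrant $0\le\operatorname{Im}\epsilon\le\operatorname{Im}\Omega$, so the lemma applies. Equations (2) and (3) become

$$N=\frac1{8\pi c^2}\int_0^\infty\frac{\nu H\,d\Omega}{\omega\sqrt{1+\Omega^2/\mu^2}} .$$

Choose $\ell^{-2}=\mu\min(\mu,J_0)$. Since $\omega^2=m^2+\Omega^2+4J_0\epsilon$, we have $|\omega^2/m^2-1|\le\ell^2|\Omega|^2$, both for real $\Omega$ and for $\Omega=i\kappa$ with $\kappa\le\mu$. In particular

$$N\ge\frac{\nu_0}{8\pi mc^2}\int_0^\infty\frac{H\,d\Omega}{(1+\ell^2\Omega^2)^2}.$$

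Apply (8) with $p=2$ and $R=T+L/\mu$, where $L\ge1$, and put $R'=R+2\ell$. The imaginary axis has two parts.

For $\kappa\le\mu$, both $\epsilon$ and $Q$ are real, so $-\operatorname{Im}H=2\kappa\operatorname{Re}\omega\ge0$. For $\kappa\le1/\ell$ this is at least $2m\kappa(1-\kappa^2\ell^2)$, and the denominator in (8) is at most $e^{2\kappa R'}+1$. This part contributes at least

$$4m\int_0^\infty\frac{\kappa(1-\kappa^2\ell^2)}{e^{2\kappa R'}+1}\,d\kappa\ge\frac{\pi^2m}{12R'^2}\Big(1-\frac{2\ell^2}{R'^2}\Big).$$

For $\kappa>\mu$ we have $\epsilon=-\mu+i\sqrt{\kappa^2-\mu^2}$, and equation (10) gives $\|U\|\le e^{\kappa T}$. This is the growth of a wave with speed $c$, and it replaces the missing light cone. Also $\|A_f\|=\kappa$ and $\|A_0\|\le\kappa+2J_0$, so $|H|\le4\kappa(\kappa+2J_0)e^{2\kappa T}$. The contribution of this part has modulus at most

$$8\int_\mu^\infty\kappa(\kappa+2J_0)\,e^{-2\kappa L/\mu}\,d\kappa\le10\mu^2(\mu+2J_0)\,e^{-2L}.$$

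Every ramp thus obeys the explicit bound

$$N\ge\frac{\pi\nu_0}{96c^2R'^2}\Big(1-\frac{2\ell^2}{R'^2}\Big)-\frac{5\nu_0\mu^2(\mu+2J_0)}{4\pi mc^2}\,e^{-2L}. \tag{11}$$

With $L=2\ln\mu T$, we have $R'/T\to1$ and the last term is $O(T^{-4})$. Together with (5), this proves the lower bounds of Theorem 1.

## 5. Splitting of weakly coupled gases

We now construct the ramp of Theorem 2. We use Marchenko's theorem in the form given by Hur, McBride and Remling [14, Theorem 4.1].

Consider the operators $-d^2/dt^2-V(t)$ on the line that are reflectionless on $(0,\infty)$ and have spectrum in $[-m^2,\infty)$. They correspond one-to-one to the finite positive measures $\sigma$ on $(-m,m)$ with

$$\int\frac{d\sigma(s)}{m^2-s^2}\le1. \tag{12}$$

Their potentials are real-analytic. The correspondence is that

$$F(\lambda)=\lambda+\int\frac{d\sigma(s)}{s-\lambda} \tag{13}$$

is the logarithmic derivative, at a reference time, of the Weyl solution of $\ddot y=(\lambda^2-V)y$. This is the solution square-integrable at $-\infty$ if $\operatorname{Re}\lambda>0$, and at $+\infty$ if $\operatorname{Re}\lambda<0$.

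The class is invariant under translation, so equations (12) and (13) hold at every time with a measure $\sigma_t$. Expanding the Riccati equation $\dot F+F^2=\lambda^2-V$ at large $\lambda$ gives $V(t)=2\sigma_t(\mathbb R)$. Hence $0<V\le2m^2$ unless $\sigma=0$. It remains to find the right measure.

### 5.1. The target spectrum

Put $\lambda=-iq$ and cut the plane along $[-m,m]$. Values "on the cut" are taken at $\lambda=s+i0$. The functions below are real at real points off the cut, so those that are also continuous and real on the cut are entire, by Schwarz reflection.

We have $G=-2\lambda\sqrt{\lambda^2-m^2}$, with the root asymptotic to $\lambda$. Define

$$C=\cosh\lambda T,\qquad S=\frac4\pi\int_0^m\frac{\kappa^2\sqrt{m^2-\kappa^2}}{(\kappa^2-\lambda^2)\cosh^2\kappa T}\,d\kappa,\qquad Q_*=G+C^2S .$$

The function $S$ is even and Hölder continuous up to the cut. It satisfies $S=S(0)+O(\lambda)$ near $0$, and $S\sim-\Delta^2/\lambda^2$ at infinity for some $\Delta>0$. It never vanishes: it is positive on the imaginary axis, negative for real $|\lambda|\ge m$, and non-real elsewhere.

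On the cut,

$$G=-2is\sqrt{m^2-s^2},\qquad \operatorname{Im}S=2s\sqrt{m^2-s^2}/C^2 .$$

Hence $Q_*$ is entire, and on the cut

$$S\,(Q_*+G)=C^2|S|^2>0. \tag{14}$$

By equation (3), the spectrum (7) is equivalent to $Q=Q_*$. Since

$$\int_0^\infty\frac{\cos^2qT}{\kappa^2+q^2}\,dq=\frac{\pi}{2\kappa}e^{-\kappa T}\cosh\kappa T,$$

this choice gives equality in (9). With $\nu/\omega\le\nu_0/m$, it also gives $N\le\mathcal N(T)$. Theorem 2 therefore follows once we realise $Q_*$ by a ramp with $0<V\le2m^2$.

### 5.2. A factorisation

Let $S_0$ denote $S$ at $T=0$. Liouville's theorem gives $G+S_0=m^2-2\lambda^2$, so

$$S+2G=2m^2-4\lambda^2-(2S_0-S).$$

Here $2S_0-S$ is an integral of $(\kappa^2-\lambda^2)^{-1}$ against a positive density. Thus $S+2G$ and $G$ both have negative imaginary part in the open first quadrant. On the axes, away from the cut, $S/G>0$. By symmetry, $1+S/2G$ avoids $(-\infty,0]$ throughout the cut plane.

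We may therefore define the even analytic functions

$$z=\sqrt{1+S/2G}\quad(\operatorname{Re}z>0),\qquad \tau=\frac{z-1}{z+1}.$$

They satisfy

$$0<|\tau|<1,\qquad \frac{2G\tau}{(1-\tau)^2}=\frac S4. \tag{15}$$

On the cut, $\operatorname{Re}z^2=(1+\xi^2)/2$ with $\xi=\tanh sT$. So $1/z$ and $\tau$ are Hölder continuous there, with $\tau=1$ at $s=0,\pm m$.

Next set

$$h=\frac S2\big(e^{\lambda T}+\tau e^{-\lambda T}\big)=S\,\frac{zC+\sinh\lambda T}{z+1}=2G(z-1)(zC+\sinh\lambda T).$$

Multiplying out gives

$$h(\lambda)h(-\lambda)=\tau S\,(Q_*+G). \tag{16}$$

The following sign is what makes the coupling positive. On the cut,

$$\operatorname{Im}h=-4s\sqrt{m^2-s^2}\;C\operatorname{Re}[(z-1)(z+\xi)],$$

$$\operatorname{Re}[(z-1)(z+\xi)]=(1-\xi)\Big[\frac{1-\xi}2-\operatorname{Re}z\Big]<0 .$$

The inequality holds because $\operatorname{Re}z\ge\sqrt{(1+\xi^2)/2}>(1-\xi)/2$. Hence $\operatorname{Im}h$ has the sign of $s$.

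Also $h(0)>0$ and $h(\pm m)<0$. The argument $\vartheta(s)=\arg h(s+i0)$ is therefore Hölder continuous, has the sign of $s$, and satisfies $\vartheta(\pm m)=\pm\pi$. Define

$$a(\lambda)=-\frac{\Delta}{4\lambda^2}\exp\Big[\frac1\pi\int_{-m}^m\frac{\vartheta(s)-\pi\operatorname{sgn}s}{s-\lambda}\,ds\Big]. \tag{17}$$

The term in $\operatorname{sgn}s$ contributes a factor $\lambda^2/(\lambda^2-m^2)$. It cancels the pole at $0$, while the full density in (17) vanishes at $\pm m$. Thus $a$ is continuous and non-zero up to the cut, where its argument is $\vartheta$. It is negative for real $|\lambda|\ge m$.

By (14) and (16), the ratio $a(\lambda)a(-\lambda)/\tau$ is real on the cut, and hence entire. It tends to $1$ at infinity, since $\tau\sim\Delta^2/16\lambda^4$. Likewise $E=h/a$ is real on the cut, and hence entire. We conclude that

$$a(\lambda)a(-\lambda)=\tau,\qquad E(\lambda)E(-\lambda)=S\,(Q_*+G). \tag{18}$$

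In particular $a(0)=1$ and $E(0)=S(0)=Q_*(0)$.

### 5.3. The ramp

We claim that

$$F=\lambda\,\frac{1+a}{1-a} \tag{19}$$

has the form (13) with a measure obeying (12).

First, $a\neq1$ off the cut. On the boundary of each upper quadrant, $a$ avoids $(1,\infty)$. Indeed, it is non-real on the cut for $0<|s|<m$, negative beyond the cut, and zero at infinity, while $|a|^2=\tau\le1$ on the imaginary axis. By the argument principle, $a$ omits $(1,\infty)$ inside each quadrant. By the open mapping theorem it also omits $1$.

Near the origin,

$$1-a=1-h/E=(z+1)^{-1}+O(\lambda),$$

and $|z|$ is of order $|\lambda|^{-1/2}$. So $F\to0$ there. Thus $F-\lambda$ is continuous on the closed upper half-plane and is $O(1/\lambda)$ at infinity. Cauchy's formula gives (13), with

$$d\sigma=\frac{2s\operatorname{Im}a(s+i0)}{\pi\,|1-a(s+i0)|^2}\,ds\ge0. \tag{20}$$

For real $\lambda>m$, we have $0<\tau<1$ and $a(\pm\lambda)<0$. Hence

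$$1-\int\frac{d\sigma(s)}{\lambda^2-s^2}=\frac{F(\lambda)-F(-\lambda)}{2\lambda}=\frac{1-\tau}{[1-a(\lambda)][1-a(-\lambda)]}>0 .$$

Letting $\lambda\downarrow m$ proves (12).

**The ramp is $J=V/4\mu$ on $[0,T]$, where $V$ is the Marchenko potential whose measure at time $T$ is (20).** The coupling jumps at the two ends of the interval.

The Riccati equation gives a recursion for the moments $\sigma_j=\int s^jd\sigma_t$:

$$\dot\sigma_j=-2\sigma_{j+1}+\sum_{i+l=j-1}\sigma_i\sigma_l .$$

This generates the Taylor series of $V=2\sigma_0$, and so determines the ramp.

### 5.4. Verification

Write $a_\pm=a(\pm\lambda)$. Let $\mathbf y_\pm=(y_\pm,\dot y_\pm)^{\mathsf T}$ be the solutions with logarithmic derivatives $F(t,\pm\lambda)$. By (19), we can normalise them so that at $t=T$ their coordinates $(\dot y-\lambda y,\ \dot y+\lambda y)$ are $(a_+,1)$ and $(1,a_-)$, respectively.

The matrix

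$$\Sigma(t)=\frac{G}{(1-\tau)^2}\Big[2a_-e^{2\lambda T}\mathbf y_+\mathbf y_+^{\mathsf T}+2a_+e^{-2\lambda T}\mathbf y_-\mathbf y_-^{\mathsf T}+(1+\tau)\big(\mathbf y_+\mathbf y_-^{\mathsf T}+\mathbf y_-\mathbf y_+^{\mathsf T}\big)\Big] \tag{21}$$

evolves as a covariance matrix of equation (4). By (15) and (18), its value at $t=T$ in these coordinates is

$$B=\begin{pmatrix}C\,E(-\lambda)&Q_*\\ Q_*&C\,E(\lambda)\end{pmatrix},\qquad \det B=-G^2 .$$

Transforming back to $(y,\dot y)$ gives, at $t=T$,

$$\Sigma_{11}=\frac{B_{11}+B_{22}-2B_{12}}{4\lambda^2},\quad \Sigma_{12}=\frac{B_{22}-B_{11}}{4\lambda},\quad \Sigma_{22}=\frac{B_{11}+B_{22}+2B_{12}}4 .$$

These functions are entire, by parity and because $E(0)=Q_*(0)$. Moreover

$$\Sigma_{22}+q^2\Sigma_{11}=Q_*,\qquad \det\Sigma=m^2-\lambda^2=\omega^2 .$$

The transfer matrix is entire with unit determinant, so $\Sigma(0)$ is also entire with determinant $\omega^2$.

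It remains to identify $\Sigma(0)$. By (13), $F(t,\lambda)=\lambda+O(1/\lambda)$ uniformly in $t$ and in the direction of $\lambda$. Therefore

$$y_\pm(0)=\pm\frac{e^{\mp\lambda T}}{2\lambda}\,[1+O(1/\lambda)],\qquad \dot y_\pm(0)=[\pm\lambda+O(1/\lambda)]\,y_\pm(0).$$

All exponentials in (21) cancel at $t=0$. Since $G\sim-2\lambda^2$, $a_\pm=O(\lambda^{-2})$ and $\tau\to0$, we find $\Sigma_{11}(0)\to1$ and $\Sigma_{12}(0)\to0$ as $|\lambda|\to\infty$.

Liouville's theorem and the determinant now give $\Sigma(0)=\operatorname{diag}(1,\omega^2)$. This is the initial vacuum, so the ramp has $Q=Q_*$. Theorem 2 is proved. ∎

## 6. Splitting of strongly coupled gases

We return to equation (1) with arbitrary $J_0$. We first lower the coupling into the Josephson regime, using a small fraction of the available time, and then apply the ramp of section 5.

Choose units with $T=1$, so that the limit in Theorem 1 is $\mu\to\infty$ at fixed $J_0/\mu$. Keep the notation $q=ck$ and $V=4\mu J$, and put $V_0=4\mu J_0$ and $K=1+q^2/4\mu^2$. With $\|f\|^2=\int_0^\infty|f|^2\sqrt K\,q\,dq$, equation (5) gives

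$$N\le\frac{nW}{2Mc}\le\frac{\nu_0}{2\pi c^2}\|\beta\|^2. \tag{22}$$

We must show that $\|\beta\|^2$ can be brought down to $\pi^2/48$.

### 6.1. An adiabatic estimate

The instantaneous frequency satisfies

$$\omega_t^2=(q^2+V)\Big(1+\frac{q^2+V}{4\mu^2}\Big)\ge K(q^2+V).$$

Let $\zeta=(\epsilon+2J)/\omega_t$. The amplitude $b=(v/\sqrt\zeta+i\sqrt\zeta\,y)/\sqrt2$ obeys

$$\dot b=-i\omega_tb-\gamma b^\dagger,\qquad \gamma=\dot V/4\omega_t^2 .$$

Writing $b=\alpha b_0+\beta b_0^\dagger$, the ratio $\rho=-\bar\beta/\alpha$ satisfies

$$\dot\rho=2i\omega_t\rho+\gamma(1-\rho^2).$$

This flow preserves the hyperbolic metric $|d\rho|/(1-|\rho|^2)$ on the unit disc. If $d$ is the distance of $\rho$ from $0$, then $|\beta|=\sinh d$.

Suppose a trial curve $\tilde\rho$ vanishes at both ends of a stage and solves the equation up to a residual $\mathcal R$. The triangle inequality shows that a stage started in the vacuum ends with

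$$d\le\int\frac{|\mathcal R|}{1-|\tilde\rho|^2}\,dt. \tag{23}$$

It also shows that the distances of successive stages at most add.

### 6.2. First stage

Fix $0<\delta<1$ and $\Lambda$ with $\Lambda\delta$ large, and let $\mu$ be so large that $V_0\ge4\Lambda^2$. On $[0,\delta]$ take

$$V^{-1/2}=V_0^{-1/2}+\big(\Lambda^{-1}-V_0^{-1/2}\big)\chi(t/\delta),\qquad \chi(u)=10u^3-15u^4+6u^5 .$$

Put $X=t/\delta+(\Lambda/\sqrt{V_0})^{1/3}\le2$. Below, $\lesssim$ and $\asymp$ involve only absolute constants. We have $V\asymp\Lambda^2X^{-6}$. For $j\le3$, the $j$th time derivatives of $V$ and $\omega_t$ are $\lesssim V(\delta X)^{-j}$ and $\lesssim\omega_t(\delta X)^{-j}$, respectively.

We use the second-order adiabatic approximation [17],

$$\tilde\rho=\rho_1+\frac{\dot\rho_1}{2i\omega_t},\qquad \rho_1=\frac{i\gamma}{2\omega_t}.$$

It vanishes at both ends, because $\dot V$ and $\ddot V$ do. It satisfies $|\tilde\rho|\lesssim1/\Lambda\delta$, and its residual obeys

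$$|\mathcal R|=\Big|\frac d{dt}\frac{\dot\rho_1}{2i\omega_t}+\gamma\tilde\rho^2\Big|\lesssim\frac{V}{\omega_t^4(\delta X)^3}.$$

Equation (23) therefore gives

$$d_1\lesssim\frac1{K(\Lambda\delta)^2}\int_0^2\frac{X^3\,dX}{(1+q^2X^6/\Lambda^2)^2}\lesssim\frac{(1+q/\Lambda)^{-4/3}}{K(\Lambda\delta)^2}.$$

Hence $\sup_q d_1\lesssim(\Lambda\delta)^{-2}$ and $\|\sinh d_1\|\lesssim\Lambda^{-1}\delta^{-2}$, uniformly in $\mu$.

### 6.3. Second stage

On $[\delta,1]$ use the ramp of Theorem 2, with $m=\Lambda$ and duration $1-\delta$. Throughout both stages, $0<V\le V_0$.

As $\mu\to\infty$, equation (1) for $(y,-2\mu v)$ converges to equation (4). So for each $q>0$, the quantity $\sinh^2d_2$ for this stage converges to the spectrum (7).

To pass to the limit in the integral, use (23) with $\tilde\rho=0$, treating jumps as limits of fast monotone changes. This bounds $d_2$ by $1/4K$ times the total variation of $\ln(q^2+V)$. Now $V$ is analytic and positive on $[\delta,1]$ and then jumps to zero. Consequently $\sqrt K\sinh^2d_2$ is $O(q^{-1})$ at small $q$ and $O(q^{-4})$ at large $q$, uniformly in $\mu$.

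Dominated convergence and equation (6) at zero temperature give

$$\lim_{\mu\to\infty}\|\sinh d_2\|^2\le\frac{\pi^2}{48(1-\delta)^2}.$$

For the complete ramp,

$$|\beta|\le\sinh(d_1+d_2)\le e^{d_1}\sinh d_2+\sinh d_1 ,$$

and therefore

$$\limsup_{\mu\to\infty}\|\beta\|\le e^{O((\Lambda\delta)^{-2})}\frac{\pi}{\sqrt{48}\,(1-\delta)}+O(\Lambda^{-1}\delta^{-2}).$$

Let $\Lambda\to\infty$ and then $\delta\to0$, choosing both to vary sufficiently slowly with $\mu$. Equation (22) then matches the lower bounds of section 4.2, which proves Theorem 1. ∎

## 7. Outlook

Theorem 1 sets the limit on the straightness of the fringes after a split of given duration, and supplies ramps that reach it. The ramp of Theorem 2 also improves the second measure of coherence used in [3], the repeatability of the global phase. At $q=0$ it gives $\Sigma_{22}(T)=S(0)\le4m/\pi T$, compared with $m^2$ for a sudden cut. The rate at which the global phase spreads after the split is therefore multiplied by a factor of at most $\sqrt{4/\pi mT}$. We do not claim that this factor is optimal.

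The chemical potential reported in [3] corresponds to $c\approx1.5$ mm s$^{-1}$. For $T=10$ ms and $\nu_0=1$, the leading term of Theorem 1 is about one phonon per $7000\ \mu\mathrm{m}^2$. Equation (11) gives the lower bound at finite $\mu T$.

The theorems concern Bogoliubov theory in an infinite uniform system. A test requires a box much larger than $cT$, rather than the harmonic traps of [3], and a temperature low enough that vortices and phonon collisions can be neglected. Uniform, coherently coupled mixtures [18] are another possible setting. The zeros of the spectrum (7) give a direct signature.

Our bounds assume a spatially uniform coupling. Whether moving fronts [19] can lower the constant $\pi/96$ in this model remains open.
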